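\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Sm}{{\mathbb S}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\Fl}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exterior scattering down to the conformal exponent and radiation fields for all energy subcritical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite-energy solutions of $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in dimension $d\ge2$, with no symmetry or decay assumption. If $1+4/(d-1)\le p<1+4/(d-2)$, every solution approaches a free wave in the energy norm outside each forward light cone. This was known for $3\le d\le5$ and $p>1+6/d$. For all $1<p<1+4/(d-2)$ the same holds with an arbitrarily small loss of derivatives. The limiting wave is always zero if $p\le1+2/(d-1)$, while above this exponent every free wave occurs. For $d\ge3$, in a range that extends below the conformal exponent, Baire generic data scatter in the whole space.
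\end{abstract}

\section{Introduction}
Let $d\ge2$ and $1<p<p_e=1+4/(d-2)$, with $p_e=\infty$ if $d=2$. We study real-valued solutions of
\[
\left\{\begin{array}{ll}\partial_t^2u-\Delta u=-|u|^{p-1}u,&(x,t)\in\Rm^d\times\Rm;\\
(u,u_t)|_{t=0}=(u_0,u_1)\in\En.&\end{array}\right.\quad(CP1)
\]
Here $\En$ is the Banach space of pairs with $\nabla u_0,u_1\in L^2$ and $u_0\in L^{p+1}$. Solutions are global and conserve the energy
\[
E=\int_{\Rm^d}e\,dx,\qquad e=\frac12|\nabla_{x,t}u|^2+\frac{|u|^{p+1}}{p+1}.
\]
A \emph{free wave} is a solution of $\Box v=\partial_t^2v-\Delta v=0$ with $\nabla_{x,t}v(t)\in L^2$. Uniqueness of a free wave is always meant up to an additive constant. Two further exponents matter, the short-range threshold and the conformal exponent:
\[
p_s=1+\frac2{d-1},\qquad p_c=1+\frac4{d-1}.
\]

\paragraph{Energy critical case} When $p=p_e$, finite energy is enough for scattering in the whole space; see for instance \cite{SS,BG}. For $p<p_e$ this is open, and the known results need additional hypotheses.

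\paragraph{Conditional scattering} One such hypothesis is that the critical Sobolev norm stays bounded. See \cite{DLMM} for non-radial solutions with $d=3$ and $3<p<5$.

\paragraph{Better initial data} Another is decay of the data, as in the conformal method of Ginibre and Velo \cite{GV87} and Shen's inward/outward energy theory \cite{ShIO}. For $d\ge3$, Yang \cite{Y1} proved scattering in a weighted energy class when $p>(1+\sqrt{d^2+4d-4})/(d-1)$. For $d=3$ he lowered the bound to $p>2.3542$ in \cite{Y2}.

\paragraph{Topics of this work} We assume only that the energy is finite. We say that $u$ has \emph{exterior scattering} if there is a free wave $u_L$ such that
\begin{equation}\label{ext}
\lim_{t\to+\infty}\int_{|x|>t+R}|\nabla_{x,t}u-\nabla_{x,t}u_L|^2\,dx=0\qquad\text{for every }R\in\Rm.
\end{equation}
Radial solutions can be treated by integrating along characteristics \cite{ShR3,ShRd,LS,LSW}. Without symmetry, the best result we know is that of Shen \cite{Sh}, who proved \eqref{ext} for $3\le d\le5$ and $1+6/d<p<p_e$. Our first theorem covers every dimension and reaches the conformal exponent, endpoint included.

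\begin{theorem}\label{T1}
Let $d\ge2$ and $p_c\le p<p_e$. Every finite-energy solution of (CP1) satisfies \eqref{ext} for some free wave $u_L$.
\end{theorem}

This adds the cubic equation in $\Rm^3$, the ranges $7/3\le p\le5/2$ in $\Rm^4$ and $2\le p\le11/5$ in $\Rm^5$, and the dimensions $d=2$ and $d\ge6$. With an arbitrarily small loss of derivatives we can treat every subcritical exponent.

\begin{theorem}\label{T2}
Let $d\ge2$ and $1<p<p_e$. For every finite-energy solution of (CP1) there is a unique free wave $u_L$ such that
\[
\lim_{t\to+\infty}\big\|\one_{|x|>t+R}\,\nabla_{x,t}(u-u_L)(t)\big\|_{H^{-\eps}(\Rm^d)}=0\qquad\text{for all }R\in\Rm,\ \eps>0.
\]
If $p\le p_s$, then $u_L=0$.
\end{theorem}

The last theorem shows that the threshold $p_s$ is sharp, and returns to the energy norm. We say that $u$ \emph{scatters} if
\[
\lim_{t\to+\infty}\Big(\|\nabla_{x,t}(u-u_L)(t)\|_{L^2(\Rm^d)}+\|u(t)\|_{L^{p+1}(\Rm^d)}\Big)=0.
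\]
For $d\ge3$ put
\[
\kappa(p)=\frac{2(d+2)-2(d-2)p}{d+1-(d-3)p}.
\]
This function decreases on $[p_s,p_c]$ and $\kappa(p_c)=1$. Hence the equation $(d-1)(p-1)/2=\kappa(p)$ has exactly one root $p_*(d)$ in $(p_s,p_c)$. For example, $p_*(3)=7/3$, $p_*(4)\approx1.93$ and $p_*(5)\approx1.72$.

\begin{theorem}\label{T3}
Let $d\ge2$ and $p_s<p<p_e$.
\begin{itemize}
\item[(a)] Every free wave is the wave $u_L$ of some finite-energy solution that scatters.
\item[(b)] If $d\ge3$ and $p>p_*(d)$, the data whose solutions scatter form a dense $G_\delta$ subset of $\En$, which contains $C_c^\infty\times C_c^\infty$.
\end{itemize}
\end{theorem}

The exponent $p_*(d)$ is smaller than both of Yang's thresholds quoted above.

\begin{remark}
One would like to have \eqref{ext}, or even scattering, for every finite-energy solution in the whole range $p_s<p<p_e$. We prove neither statement. By Theorem \ref{T2}, the only way \eqref{ext} can fail for $p<p_c$ is that a fixed amount of energy near the light cone reaches arbitrarily high frequencies. Theorem \ref{T3} excludes this for generic data when $p>p_*(d)$. We do not know whether it can happen.
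\end{remark}

\paragraph{The idea} As in \cite{Sh}, we work in cone shells $R_1<|x|-t<R_2$, on which the energy flux makes $|u|^{p+1}$ integrable.

For Theorem \ref{T2} we average the solution across the shell. The result is a function on the sphere that satisfies a Schr\"odinger-like equation. We test this equation against its own solution at a well chosen time. This is the device of Tsutsumi and Yajima \cite{TY}, with the flux bound taking the place of their pseudoconformal law. The triviality of $u_L$ for $p\le p_s$ is in the spirit of Glassey \cite{Gl}.

For Theorem \ref{T1} we use Shen's splitting of $u$ into a free wave and a wave generated in the shell. He estimates the source in $L^1L^2$. We instead give it half a derivative in $L^{2(d+1)/(d+3)}$. The difficulty is the jump of the source at the boundary of the shell, which we control by the flux through thin layers.

Theorem \ref{T3}(a) follows the compactness method of Nakanishi \cite{Na} for Schr\"odinger equations. Part (b) combines a semicontinuity argument with Yang's decay estimate \cite{Y1}.

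\section{Preliminary Results}
We write $F(u)=|u|^{p-1}u$, $r=|x|$, $\Sm=\Sm^{d-1}$, $u[t]=(u(t),u_t(t))$, and $\slashed\nabla$ for the angular part of the gradient. Put
\[
\mu=\frac{d-1}2,\qquad\alpha=\mu(p-1),\qquad m=\frac{p+1}{p-1},\qquad q=\frac{2(d+1)}{d-1}.
\]
Thus $p>p_s$ means $\alpha>1$, and $p<p_e$ means $2m>d$. For a function $f(x,t)$ we set
\[
\tilde f(s,\theta,t)=(t+s)^\mu f((t+s)\theta,t)\quad(s>-t,\ \theta\in\Sm),
\]
extended by zero to $s\le-t$. At each time, $f\mapsto\tilde f$ is an isometry from $L^2(\Rm^d)$ into $L^2(\Rm\times\Sm)$.

\paragraph{Strichartz estimates} We use the following estimates from \cite{St,GV95}.

\begin{proposition}
Let $I$ be an interval and $T\in I$. With constants independent of $I$,
\begin{equation}\label{str1}
\|v\|_{L^q(\Rm^d\times I)}+\sup_{t\in I}\|v[t]\|_{\dot H^{1/2}\times\dot H^{-1/2}}\lesssim\|v[T]\|_{\dot H^{1/2}\times\dot H^{-1/2}}+\|\Box v\|_{L^{q'}(\Rm^d\times I)}.
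\end{equation}
If $2<\rho\le q$, $\frac1\lambda=\frac{d-1}2(\frac12-\frac1\rho)$ and $\gamma=\frac{d+1}2(\frac12-\frac1\rho)$, then
\begin{equation}\label{str2}
\|v\|_{L^\lambda(I;\dot B^{1-\gamma}_{\rho,2})}+\sup_{t\in I}\|\nabla_{x,t}v(t)\|_{L^2}\lesssim\|\nabla_{x,t}v(T)\|_{L^2}+\|\Box v\|_{L^{\lambda'}(I;\dot B^\gamma_{\rho',2})}.
\end{equation}
\end{proposition}

\paragraph{The Cauchy problem} We rely on the theory of Ginibre and Velo \cite{GV85,GV89}. For data in $H^1\times L^2$ there is exactly one weak solution with $u[\cdot]\in L^\infty_{loc}(\Rm;H^1\times L^2)$. It is continuous in this space and has finite speed of propagation. On bounded time intervals it belongs to the spaces on the left of \eqref{str2}, and to $L^Q_{x,t}$ for $q\le Q<2(d+1)/(d-2)$.

Cutting off the data extends the theory to $\En$, with $u[\cdot]\in C(\Rm;\En)$ and $u\in L^Q_{loc}(\Rm^{d+1})$. The usual local conservation laws hold in the sense of distributions:
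\begin{equation}\label{cons}
\partial_te=\operatorname{div}(u_t\nabla u),\qquad\partial_t(u_t\nabla u)=\operatorname{div}(\nabla u\otimes\nabla u)+\nabla(u_t^2-e).
\end{equation}

\paragraph{Energy flux} The flux density through the cones $r-t=\mathrm{const}$ is
\[
\Fl=e+u_tu_r=\frac12|u_t+u_r|^2+\frac12|\slashed\nabla u|^2+\frac{|u|^{p+1}}{p+1}.
\]
For a bounded Lipschitz function $\chi$, the first law in \eqref{cons} gives $\frac d{dt}\int\chi(r-t)e\,dx=-\int\chi'(r-t)\Fl\,dx$. Taking $\chi$ nondecreasing, we obtain
\begin{gather}
\iint_{r-t\in J}\Fl\,dx\,dt\le|J|E\quad\text{for every interval }J,\label{flux}\\
\lim_{R\to+\infty}\ \sup_{t\ge0}\int_{r>t+R}e\,dx=0.\label{tail}
\end{gather}
The same bounds hold for cones with any other centre, and for free waves with their linear energy.

For a bounded interval $J$, let $t_J=2+2\sup_{s\in J}|s|$. If $t\ge t_J$ and $r-t\in J$, then $t/2\le r\le2t$. Define
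\[
H_J(t)=\int_{r-t\in J}\Big(|u_t+u_r|^2+|\slashed\nabla u|^2+\frac{u^2}{r^2}+|u|^{p+1}\Big)dx.
\]

\begin{lemma}\label{Hlem}
The function $H_J$ is bounded and integrable on $[t_J,\infty)$, with bounds depending only on $d,p,J$ and an upper bound for $E$. Moreover $H_J(t)\to0$ as $t\to+\infty$.
\end{lemma}
\begin{proof}
Young's inequality gives $u^2r^{-2}\le|u|^{p+1}+r^{-2m}$. Hence
\begin{equation}\label{hardy}
\int_{r-t\in J}\frac{u^2}{r^2}\,dx\le\int_{r-t\in J}|u|^{p+1}dx+C_J\,t^{d-1-2m}.
\end{equation}
Since $2m>d$, the first assertion follows from \eqref{flux} and conservation of energy.

Choose $0\le\chi\in C_c^\infty(\Rm)$ equal to $1$ on $J$. Test the two laws \eqref{cons} against $\chi(r-t)$ and $\chi(r-t)x/r$. This shows that $\int\chi(r-t)\Fl\,dx$ is a Lipschitz function of $t$ for large $t$. It is nonnegative, and integrable by \eqref{flux}, so it tends to zero. Together with \eqref{hardy}, this gives $H_J\to0$.
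\end{proof}

\paragraph{Radiation fields} The next result goes back to Friedlander \cite{Fr}. See \cite{DKM} for $d\ge3$, and \cite{CL} for an explicit formula valid also when $d=2$.

\begin{theorem}\label{rad}
For every free wave $v$ there is $G\in L^2(\Rm\times\Sm)$ such that, as $t\to+\infty$,
\[
\widetilde{v_t}\to G,\quad\widetilde{v_r}\to-G\quad\text{in }L^2(\Rm\times\Sm),\qquad\slashed\nabla v\to0\quad\text{in }L^2(\Rm^d).
\]
The map $v\mapsto G$ is onto, and $\frac12\|\nabla_{x,t}v\|_{L^2}^2=\|G\|_{L^2}^2$.
\end{theorem}

\section{Construction of the Radiation Field}
In this section $1<p<p_e$. Let $W=\tilde u$ and $Y=\partial_tW-2\partial_sW$. Then $\partial_tW$ and $Y$ are the transforms of $u_t+u_r+\mu u/r$ and $u_t-u_r-\mu u/r$, respectively. With $r=t+s$, equation (CP1) becomes
\begin{equation}\label{Yeq}
\partial_tY=r^{-2}\big(\Delta_\theta-\mu(\mu-1)\big)W-r^{-\alpha}F(W).
\end{equation}
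For $t\ge t_J$ we have, with norms taken over $J\times\Sm$,
\begin{gather}
\|\partial_tW\|_2^2+t^{-2}\big(\|W\|_2^2+\|\nabla_\theta W\|_2^2\big)+t^{-\alpha}\|W\|_{p+1}^{p+1}\lesssim H_J(t),\label{Wb}\\
\|\widetilde{u_t}-\tfrac12Y\|_2^2+\|\widetilde{u_r}+\tfrac12Y\|_2^2\lesssim H_J(t).\label{Yb}
\end{gather}
In particular $Y$ is bounded in $L^2(J\times\Sm)$.

\begin{proposition}\label{Gprop}
There is $G=G[u]\in L^2(\Rm\times\Sm)$ with $\|G\|_2^2\le E$ such that, as $t\to+\infty$,
\begin{itemize}
\item[(a)] $\widetilde{u_t}\rightharpoonup G$ and $\widetilde{u_r}\rightharpoonup-G$ weakly in $L^2(\Rm\times\Sm)$;
\item[(b)] $\int\zeta Y\,ds\to2\int\zeta G\,ds$ strongly in $L^2(\Sm)$, for every $\zeta\in C_c^\infty(\Rm)$.
\end{itemize}
If $\alpha\le1$, then $G=0$. If $\alpha>1$, $\zeta\in C_c^\infty(J)$, $\psi\in C^\infty(\Sm)$ and $T\ge t_J$, then
\begin{equation}\label{unif}
\Big|\iint\big(Y(T)-2G\big)\zeta\psi\,ds\,d\theta\Big|\le C\big(T^{-1/2}+T^{-\frac{\alpha-1}{p+1}}\big),
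\end{equation}
where $C$ depends on $u$ only through an upper bound for $E$.
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(J)$ and write $H=H_J$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sm)$. For $t\ge t_J$ define
\[
y(t)=\int\zeta Y\,ds,\qquad a(t)=\int\zeta\,\partial_tW\,ds,\qquad b(t)=2\int\zeta'W\,ds.
\]
Integration by parts gives $y=a+b$. For $\psi$ in $B=H^1(\Sm)\cap L^{p+1}(\Sm)$ put
\[
\Lambda_t(\psi)=t^{-2}\|\psi\|_{H^1}^2+t^{-\alpha}\|\psi\|_{p+1}^{p+1}.
\]
By \eqref{Wb},
\begin{equation}\label{ab}
\|a(t)\|^2+\|b'(t)\|^2+\Lambda_t(b(t))\lesssim H(t).
\end{equation}
By \eqref{Yeq}, \eqref{Wb} and the inequalities of H\"older and Young,
\begin{equation}\label{yp}
|\langle y'(t),\psi\rangle|\lesssim H^{\frac12}t^{-1}\|\psi\|_{H^1}+H^{\frac p{p+1}}t^{-\frac\alpha{p+1}}\|\psi\|_{p+1}\lesssim H(t)+\Lambda_t(\psi).
\end{equation}

\emph{Step 1: the norm of $y$ converges.} We have $y\in C(L^2)\cap C^1(B^*)$ and $b\in C(B)\cap C^1(L^2)$, so the product rule applies to $\langle y,b\rangle$. Since $\|y\|^2-\|a\|^2=2\langle y,b\rangle-\|b\|^2$,
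\[
\frac12\frac d{dt}\big(\|y\|^2-\|a\|^2\big)=\langle y',b\rangle+\langle a,b'\rangle.
\]
The right side is $O(H)$ by \eqref{ab} and \eqref{yp}, hence integrable. Also $\|a(t)\|\to0$ by Lemma \ref{Hlem}. Therefore $\|y(t)\|$ has a limit.

\emph{Step 2: the case $\alpha\le1$.} By \eqref{ab}, $t^{-\alpha}\|b(t)\|_{p+1}^{p+1}$ is integrable, whereas $t^{-\alpha}$ is not. Thus $\liminf\|b(t)\|=0$, and Step 1 gives $y(t)\to0$.

\emph{Step 3: the case $\alpha>1$.} Integrating the first bound in \eqref{yp} gives, for smooth $\psi$,
\begin{equation}\label{rate}
\int_T^\infty|\langle y',\psi\rangle|\,dt\le C\big(T^{-1/2}+T^{-\frac{\alpha-1}{p+1}}\big).
\end{equation}
As $y$ is bounded, it has a weak limit $y_\infty$ in $L^2(\Sm)$. Since $H$ is integrable, there are times $T_n\to\infty$ with $T_nH(T_n)\to0$. We apply the second bound in \eqref{yp} with the fixed function $\psi=b(T_n)$. Because $\int_T^\infty\Lambda_t(\psi)\,dt\lesssim T\Lambda_T(\psi)$, we obtain
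\[
|\langle y_\infty-y(T_n),b(T_n)\rangle|\lesssim\int_{T_n}^\infty H\,dt+T_nH(T_n)\longrightarrow0.
\]
Here $b(T_n)$ may be replaced by $y(T_n)$, since $a\to0$. It follows that $\|y(T_n)\|\to\|y_\infty\|$. By Step 1, $\|y(t)\|\to\|y_\infty\|$, so $y(t)\to y_\infty$ strongly.

\emph{Step 4: conclusion.} Products $\zeta\psi$ span a dense subspace of $L^2(J\times\Sm)$. Hence $Y$ converges weakly on every $J\times\Sm$, to a function that we call $2G$. By \eqref{Yb}, $\widetilde{u_t}\rightharpoonup G$ and $\widetilde{u_r}\rightharpoonup-G$ on each such set. The bound $\|\widetilde{u_t}\|_2^2+\|\widetilde{u_r}\|_2^2\le2E$ then gives $\|G\|_2^2\le E$ and (a). The remaining assertions follow from Steps 2 and 3 and \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u_L$ be the free wave with radiation field $G[u]$. By interpolation with the energy bound, it suffices to take $\eps=1$. By \eqref{tail}, it suffices to show that each component $g_t$ of $\one_{r-t\in J}\nabla_{x,t}(u-u_L)$ tends to zero in $H^{-1}$, for every bounded interval $J$.

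By Lemma \ref{Hlem}, Theorem \ref{rad} and \eqref{Yb}, the function $\tilde g_t$ equals $\frac12Y-G$ or $-\theta_j(\frac12Y-G)$, up to an error that tends to zero in $L^2(J\times\Sm)$. Approximating $\one_I$ in $L^2$ by test functions, we deduce from Proposition \ref{Gprop}(b) that
\begin{equation}\label{avg}
\int_I\tilde g_t\,ds\to0\quad\text{in }L^2(\Sm)\qquad\text{for every interval }I\subset J.
\end{equation}
If $\|h\|_{H^1(\Rm^d)}\le1$ and $t\ge t_J$, then $\tilde h$ and $\partial_s\tilde h$ are uniformly bounded in $L^2(J\times\Sm)$. Divide $J$ into finitely many intervals of length at most $\delta$, and replace $\tilde h$ on each by its mean in $s$. By Poincar\'e's inequality this changes $\int g_th\,dx$ by $O(\delta)$. The modified integral tends to zero uniformly in $h$, by \eqref{avg}. Thus $\limsup\|g_t\|_{H^{-1}}\lesssim\delta$ for every $\delta>0$.

For uniqueness, test the limit in the theorem against the functions $h$ with $\tilde h=\zeta\psi$, which are bounded in $H^1$ for large $t$. This shows that $u_L$ must have radiation field $G[u]$. Finally, $G[u]=0$ if $p\le p_s$.
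\end{proof}

\section{Decomposition of Solutions}
In this section and the next two, $p_c\le p<p_e$. Put $q_*=(d+1)(p-1)/2$. Then $1/q'=(p-1)/q_*+1/q$, and we can fix an exponent $Q$ such that
\begin{equation}\label{exps}
q\le p+1\le pq'\le q_*<Q<\frac{2(d+1)}{d-2}.
\end{equation}
The first three inequalities are equivalent to $p\ge p_c$, and there is room for $Q$ because $p<p_e$. Fix $J=(R_1,R_2)$ with $R_2-R_1\ge1$, and let
\[
\Omega=\{(x,t):r-t\in J\},\qquad\Omega_T=\Omega\cap\{t>T\},\qquad f=-\one_\Omega F(u).
\]
By \eqref{exps}, $f\in L^{q'}$ on bounded time intervals. The following lemma is a version of the decomposition in \cite{Sh}.

\begin{lemma}\label{dec}
Let $T\ge t_J$, and let $v$ solve $\Box v=f$ for $t\ge T$ with $v[T]=0$. There is a free wave $w$ with $\frac12\|\nabla_{x,t}w\|_2^2\le3E$ such that $u=v+w$ in $\Omega_T$.
\end{lemma}

\begin{proof}
Let $U$ be a space-time mollification of $u$ at scale $\delta$, with a nonnegative kernel, and let $g=\Box U$. Then $g\in L^\infty L^2$. Write $E_0(U;t)=\frac12\|\nabla_{x,t}U(t)\|_2^2$, so that $E_0(U;t)\le E$.

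A derivative of $U$ tangent to the cone $r=t+R_2$ is an average of tangential derivatives of $u$ on translates of that cone. Jensen's inequality and \eqref{flux}, applied with translated centres, therefore give
\[
\int_T^\infty\int_{r=t+R_2}\frac12\big(|U_t+U_r|^2+|\slashed\nabla U|^2\big)\,d\sigma\,dt\le E.
\]
The linear energy identity outside this cone now yields, for $T'>T$,
\begin{equation}\label{work}
\int_T^{T'}\int_{r>t+R_2}g\,U_t\,dx\,dt\le E_0(U;T')+E\le2E.
\end{equation}

Let $V$ solve $\Box V=\one_{r<t+R_2}\,g$ with $V[T]=0$, and put $Z=U-V$. Finite speed of propagation gives $Z=U$ for $r>t+R_2$. Since $\Box Z=\one_{r>t+R_2}\,g$, the energy identity and \eqref{work} imply $E_0(Z;T')\le3E$. Let $w^\delta$ be the free wave with $w^\delta[T']=Z[T']$. Finite speed of propagation, backwards in time, gives $w^\delta=Z$ for $r<t+R_2$ and $T\le t\le T'$.

Let $v^\delta$ solve $\Box v^\delta=\one_\Omega g$ with $v^\delta[T]=0$. Then $V=v^\delta$ for $r>t+R_1$. Consequently
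\[
U=v^\delta+w^\delta\qquad\text{in }\Omega\cap\{T<t<T'\}.
\]
Take $T'=1/\delta$ and let $\delta\to0$. By \eqref{str1}, $v^\delta\to v$ in $L^q$ on bounded time intervals. Along a subsequence, $\nabla_{x,t}w^\delta$ converges weakly to the gradient of a free wave $w$ of energy at most $3E$. Thus $u-v-w$ is constant on the connected set $\Omega_T$, and we add this constant to $w$.
\end{proof}

\section{Scattering in Cone Shells}
\begin{proposition}\label{shell}
There is a free wave $z_L$ such that $\int_{r-t\in J}|\nabla_{x,t}(u-z_L)|^2dx\to0$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
Take $T\ge t_J$ and let $z=v+w$ be given by Lemma \ref{dec}. Then
\[
\Box z=f,\qquad\|\nabla_{x,t}z(T)\|_2^2\le6E,\qquad z=u\ \text{ in }\Omega_T.
\]
By \eqref{flux}, the number $\eta=\iint_{\Omega_T}|u|^{p+1}$ tends to zero as $T\to\infty$. Let $I=[T,T']$, and take all space-time norms over $t\in I$. Constants may depend on $d,p,Q,J,E$, but not on $T$ or $T'$.

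Write $\delta_hg(x,t)=g(x+h,t)-g(x,t)$, and define
\begin{gather*}
[g]_\rho=\Big(\int_{\Rm^d}\|\delta_hg\|_{L^\rho(\Rm^d\times I)}^2\frac{dh}{|h|^{d+1}}\Big)^{1/2},\\
X=\sup_{t\in I}\|\nabla_{x,t}z(t)\|_2+[z]_q,\qquad M=\|u\|_{L^Q(\Omega)}.
\end{gather*}
The quantity $M$ is finite and continuous in $T'$, and vanishes at $T'=T$.

\emph{Step 1: $M\lesssim1+X$.} Let $P_N$ be the dyadic Littlewood--Paley projections in $x$. Their kernels $K_N$ have mean zero, so $P_Nz=\int K_N(-h)\,\delta_hz\,dh$. The Cauchy--Schwarz and Bernstein inequalities give
\[
\|P_Nz\|_{L^q}\lesssim N^{-1/2}X,\qquad\|P_Nz\|_{L^\infty}\lesssim N^{d/2-1}X.
\]
By interpolation, $\|P_Nz\|_{L^\rho}\lesssim N^{d/2-1-(d+1)/\rho}X$ for $q\le\rho\le Q$. The exponent is negative by \eqref{exps}. Hence
\[
\|P_{>1}z\|_{L^{p+1}}+\|P_{>1}z\|_{L^Q}+\|P_{>1}z\|_{L^\infty L^2}\lesssim X.
\]
The low-frequency part $\ell=z-P_{>1}z$ satisfies $|\nabla\ell|\lesssim X$, and it equals $u-P_{>1}z$ in $\Omega$. Thus $\|\ell\|_{L^{p+1}(\Omega)}\lesssim1+X$.

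At a fixed time, each point of the shell is within distance $1$ of a ball of radius $1/2$ contained in the shell. On that ball the $L^1$ norm of $\ell$ is $O(1+X)$. The gradient bound then gives $\|\ell\|_{L^\infty(\Omega)}\lesssim1+X$. Therefore $\|\ell\|_{L^Q(\Omega)}\lesssim1+X$, which proves the claim.

\emph{Step 2: differences of the source.} Let $A_h$ be the part of $\Omega$ where $r-t$ is within $|h|$ of $R_1$ or $R_2$. If $(x,t)$ and $(x+h,t)$ both lie in $\Omega$, then
\[
|\delta_hf|\lesssim\big(|u(x,t)|+|u(x+h,t)|\big)^{p-1}|\delta_hz|.
\]
If exactly one of them lies in $\Omega$, that point belongs to $A_h$. Hence
\[
\|\delta_hf\|_{L^{q'}}\lesssim\|u\|_{L^{q_*}(\Omega)}^{p-1}\|\delta_hz\|_{L^q}+\|u\|_{L^{pq'}(A_h)}^p.
\]
By \eqref{flux}, $\iint_{A_h,\,t\in I}|u|^{p+1}\lesssim\min\{|h|,\eta\}$. We interpolate both norms of $u$ between $L^{p+1}$ and $L^Q$, as \eqref{exps} allows, and obtain
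\begin{equation}\label{df}
\|\delta_hf\|_{L^{q'}}\lesssim\eta^{\nu_0}M^{k_0}\|\delta_hz\|_{L^q}+\min\{|h|,\eta\}^\nu M^k.
\end{equation}
Here $\nu_0>0$, $k_0,k\ge0$, and
\[
\nu=\frac{Q/q'-p}{Q-p-1}.
\]
Since $2/q'-1=2/(d+1)$, the inequality $\nu>1/2$ is equivalent to $Q>q_*$, and therefore holds. Consequently
\begin{equation}\label{layer}
\int_{\Rm^d}\min\{|h|,\eta\}^{2\nu}\frac{dh}{|h|^{d+1}}=C\eta^{2\nu-1}.
\end{equation}

\emph{Step 3: continuity argument.} For each $h$ we have $\delta_hz[T]\in\dot H^{1/2}\times\dot H^{-1/2}$ and $\delta_hf\in L^{q'}$. So \eqref{str1} applies to $\delta_hz$, and $\|\delta_hz\|_{L^q}$ is finite. There is a constant $c_0>0$ such that, whenever $\eta^{\nu_0}M^{k_0}\le c_0$, the first term on the right of \eqref{df} can be absorbed in this estimate.

We square the resulting inequality and integrate against $|h|^{-d-1}dh$. By \eqref{layer} and the Plancherel identity
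\begin{equation}\label{pl}
\int_{\Rm^d}\|\delta_hg\|_{\dot H^\sigma}^2\frac{dh}{|h|^{d+1}}=c_d\|g\|_{\dot H^{\sigma+1/2}}^2\qquad(\sigma=\pm\tfrac12),
\end{equation}
we find that
\begin{equation}\label{boot}
X+[f]_{q'}\lesssim1+\eta^{\nu-1/2}M^k\qquad\text{if }\eta^{\nu_0}M^{k_0}\le c_0.
\end{equation}
Under the same condition, Step 1 gives $M\le C_1(1+\eta^{\nu-1/2}M^k)$. Fix $T$ so large that
\[
\eta^{\nu_0}(3C_1)^{k_0}\le c_0,\qquad\eta^{\nu-1/2}(3C_1)^k\le1.
\]
Then $M\le3C_1$ implies $M\le2C_1$. By continuity, $M\le2C_1$ for every $T'>T$.

\emph{Step 4: convergence.} By \eqref{boot} and monotone convergence, $[f]_{q'}$ is finite over $[T,\infty)$. By dominated convergence, its value over $[T_1,\infty)$ tends to zero as $T_1\to\infty$. Let $S(t)$ be the linear propagator. Applying \eqref{str1} and \eqref{pl} to the Duhamel integral from $T_1$ shows that $S(-t)z[t]$ is Cauchy in the energy norm. Thus $\|\nabla_{x,t}(z-z_L)(t)\|_2\to0$ for some free wave $z_L$. Since $z=u$ in $\Omega_T$, the proposition follows.
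\end{proof}

\section{Exterior Scattering}
\begin{proof}[Proof of Theorem \ref{T1}]
Let $u_L$ be the free wave of Theorem \ref{T2}. Given $R$, apply Proposition \ref{shell} with $J=(R,R_2)$ and $R_2\ge R+1$. Then $\widetilde{u_t}$ converges in $L^2(J\times\Sm)$ to the radiation field of $z_L$. By Proposition \ref{Gprop}(a), that field coincides with $G[u]$ on $J\times\Sm$. Theorem \ref{rad} therefore allows us to replace $z_L$ by $u_L$:
\[
\lim_{t\to+\infty}\int_{t+R<|x|<t+R_2}|\nabla_{x,t}(u-u_L)|^2dx=0.
\]
By \eqref{tail} for $u$ and for $u_L$, the integral over $|x|>t+R_2$ tends to zero as $R_2\to\infty$, uniformly in $t\ge0$. This proves \eqref{ext}.
\end{proof}

\section{Scattering in the Whole Space}
Now let $p_s<p<p_e$. Proposition \ref{Gprop}(a) and Theorem \ref{rad} show that $\int\nabla_{x,t}u\cdot\nabla_{x,t}u_L\,dx\to2\|G[u]\|_2^2$. Expanding the square, we get
\begin{equation}\label{defect}
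\frac12\|\nabla_{x,t}(u-u_L)(t)\|_2^2+\frac{\|u(t)\|_{p+1}^{p+1}}{p+1}\ \longrightarrow\ D(u):=E(u)-\|G[u]\|_2^2.
\end{equation}
Thus $D\ge0$, and $u$ scatters if and only if $D(u)=0$.

\begin{lemma}\label{weak}
If $u^n[0]\rightharpoonup u[0]$ weakly in $\En$, then $G[u^n]\rightharpoonup G[u]$ weakly in $L^2(\Rm\times\Sm)$.
\end{lemma}

\begin{proof}
The energies are bounded. We first show that $u^n[T]\rightharpoonup u[T]$ for each $T$. By finite speed of propagation we may multiply all data by a fixed cut-off function, and so work in $H^1\times L^2$.

By the theorems of Rellich and Arzel\`a--Ascoli, every subsequence has a further subsequence along which $u^n$ converges in $L^2_{loc}$, locally uniformly in time, and $u^n[t]$ converges weakly for each $t$. The bound in $L^{p+1}$ lets us pass to the limit in $F(u^n)$. The limit is a weak solution of bounded energy with data $u[0]$, so it equals $u$ by uniqueness.

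It follows that $\iint Y(T)\zeta\psi\,ds\,d\theta$ converges along the sequence for each fixed $T$. Since \eqref{unif} is uniform in $n$, and $G[u^n]$ is bounded in $L^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $\phi$ be a free wave with radiation field $G$. Approximate it in energy by free waves $\phi_n$ whose data have Fourier transforms in $C_c^\infty(\Rm^d\setminus\{0\})$. Each $\phi_n$ is bounded in $L^2$ and decays in $L^\infty$. We can therefore choose $T_n\ge n$ with $\|\phi_n(T_n)\|_{p+1}\le1/n$.

Let $u^n$ be the solution with $u^n[T_n]=\phi_n[T_n]$, and let $Y_n$ be its function $Y$. Then $E(u^n)\to\|G\|_2^2$. By Theorem \ref{rad} and \eqref{hardy}, $Y_n(T_n)\to2G$ in $L^2(J\times\Sm)$ for every bounded $J$. Applying \eqref{unif} at $T=T_n$ gives $G[u^n]\rightharpoonup G$.

Pass to a subsequence such that $u^n[0]$ converges weakly in $\En$, and let $u$ be the solution with the limiting data. Then $E(u)\le\|G\|_2^2$, and $G[u]=G$ by Lemma \ref{weak}. Hence $u_L=\phi$ and $D(u)=0$.
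\end{proof}

For part (b) we use two statements from \cite[Theorem 1.1]{Y1}. Let $d\ge3$, $p_s<p<p_e$, and let the data belong to $C_c^\infty\times C_c^\infty$. First,
\begin{equation}\label{yang}
\int_0^\infty(1+t)^{\beta-1}\|u(t)\|_{p+1}^{p+1}\,dt<\infty\qquad\text{for }1<\beta<\min\{2,\alpha\}.
\end{equation}
Second, if $p\ge p_c$, then $u$ approaches a free wave in $\dot H^1\times L^2$.

\begin{proof}[Proof of Theorem \ref{T3}(b)]
The energy is continuous on $\En$, and $\|G[u]\|_2^2$ is lower semicontinuous by Lemma \ref{weak}. Thus the sets $\{D<1/j\}$ are open, and their intersection $\{D=0\}$ is a $G_\delta$ set. As $C_c^\infty\times C_c^\infty$ is dense in $\En$, it remains to show that $D=0$ for such data.

By \eqref{yang}, $\liminf\|u(t)\|_{p+1}=0$. In view of \eqref{defect} and the uniqueness of $u_L$, it suffices to show that $u$ approaches some free wave in $\dot H^1\times L^2$. For $p\ge p_c$ this is Yang's result.

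Suppose then that $p_*(d)<p<p_c$, so that $1<\kappa<\alpha<2$ with $\kappa=\kappa(p)$. Choose $\beta\in(\kappa,\alpha)$ in \eqref{yang}. H\"older's inequality gives
\[
u\in L^{(p+1)/\kappa}\big([0,\infty);L^{p+1}\big).
\]
We apply \eqref{str2} with $\rho=p+1$, for which $1/\lambda=(d-1)/(4m)$ and $\gamma=(d+1)/(4m)<1/2$. Put $\vartheta=\gamma/(1-\gamma)<1$. Since $\|\delta_hF(u)\|_{\rho'}\lesssim\|u\|_\rho^{p-1}\|\delta_hu\|_\rho$, the characterization of Besov norms by differences and interpolation give
\[
\|F(u)\|_{\dot B^\gamma_{\rho',2}}\lesssim\|u\|_\rho^{p-1}\|u\|_{\dot B^\gamma_{\rho,2}}\lesssim\|u\|_\rho^{p-\vartheta}\|u\|_{\dot B^{1-\gamma}_{\rho,2}}^\vartheta.
\]
The definition of $\kappa$ is equivalent to
\[
\frac1{\lambda'}=\frac\vartheta\lambda+\frac{(p-\vartheta)\kappa}{p+1}.
\]
Let $N(T)$ be the norm of $u$ in $L^\lambda([0,T];\dot B^{1-\gamma}_{\rho,2})$, which is finite for every $T$. H\"older's inequality in time and \eqref{str2} yield $N(T)\le C+CN(T)^\vartheta$, with $C$ independent of $T$. Since $\vartheta<1$, the function $N$ is bounded. Therefore $F(u)\in L^{\lambda'}([0,\infty);\dot B^\gamma_{\rho',2})$, and \eqref{str2} shows that $S(-t)u[t]$ converges in $\dot H^1\times L^2$.
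\end{proof}

\end{document}
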